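\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{cor}[theorem]{Corollary}
\newtheorem{prop}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\Z}{\mathbb Z}
\newcommand{\F}{\mathbb F}
\newcommand{\MA}{\mathbb A}
\newcommand{\MB}{\mathbb B}
\newcommand{\pow}{\operatorname{pow}}
\newcommand{\Aut}{\operatorname{Aut}}
\renewcommand{\wr}{\,{\rm wr}\,}

\title{On wreath products, arithmetic, and condensed central extensions: two short proofs}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Kharlampovich, Miasnikov and Osin showed that $\Z^n\wr\Z^m$ is regularly bi-interpretable with $\Z$ for all $m,n\ge1$, and that $\Z^2\wr\Z$ has a condensed central extension with kernel of order two. We give short, self-contained proofs of both theorems. The first rests on one commutator equation, which defines all cosets of a separating family of finite index subgroups of the base group. The second uses a group of $3\times3$ matrices.
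\end{abstract}

\section{Introduction}

The problem of describing the groups elementarily equivalent to a given one goes back to Tarski. For a finitely generated group $G$ it is natural to admit only finitely generated competitors. If all of these are isomorphic to $G$, then $G$ is called \emph{first-order rigid} \cite{ALM}. If a single sentence distinguishes $G$ among finitely generated groups, then $G$ is \emph{quasi-finitely axiomatizable} (QFA) \cite{Nies}.

Khelif found that a finitely generated group bi-interpretable with the ring $\Z$ is QFA \cite{Khelif,Nies}. He applied this to the groups $BS(1,n)$, $n>1$, and to free metabelian groups (see also \cite{Blog,KM1}). A \emph{regular} bi-interpretation, in which the parameters come from a definable set, gives more: it leads to a description of all models of the theory of the group \cite{KMS,DM}.

Recently Kharlampovich, Miasnikov and Osin \cite{KMO} obtained two theorems on wreath products, and we reprove both. The first one settled a problem posed in \cite{KMS}.

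\begin{theorem}[{\cite[Theorem 1.1]{KMO}}]\label{th:bi}
If $A$ and $B$ are non-trivial free abelian groups of finite rank, then the group $G=B\wr A$ and the ring $\Z$ are regularly injectively bi-interpretable.
\end{theorem}

In particular, $G$ is QFA by Khelif's theorem.

The proof in \cite{KMO} reconstructs inside $G$ the module structure of the base group $N$. It interprets $\Z$ by means of Robinson's definition of multiplication from addition and divisibility, and compares different copies of $\Z$ through the lower central series. It then defines integer powers in $A$, in $N$ and in $G$, and finally the action of an arbitrary Laurent polynomial on $N$. Regularity comes from a separate study of the bases of $G$.

We need none of these steps. To match an element of $G$ with its numerical code, it suffices to have a definable family of sets, indexed by the integers, that \emph{separates} the elements of $G$. Cosets of congruence subgroups of $N$ provide such a family. They are easy to define, because modulo $t-1$ multiplication by an integer $k$ agrees with multiplication by $(t^k-1)/(t-1)$, and the latter is expressed by commutators. Regularity then follows formally, since a formula can assert that its parameters define an isomorphism. The mutual interpretations are given in Section~\ref{se:3}, the congruence subgroups are treated in Section~\ref{se:4}, and the proof is completed in Section~\ref{se:5}. From logic we use only translation of formulas along an interpretation and the definability of computable relations in $\Z$.

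Several ingredients have earlier sources. The formulas for $N$ and for cyclic subgroups in Section~\ref{se:3} are those of \cite{KMO}, where the geometric sums $(t^k-1)/(t-1)$ also appear. Multiplication of integers was encoded by divisibility by powers of $t-1$ in \cite{Dong,KM2}. Evaluation of polynomials at integer points goes back to Khelif's argument \cite[Section 14]{Blog}. Recognizing an element by its images in uniformly definable finite quotients is an idea used for rings in \cite{AKNS} and for arithmetic groups in \cite{AM}. What we add is Lemma~\ref{le:cosets}, which makes this last idea available in $G$ without defining any module structure.

The second theorem goes in the opposite direction. A finitely generated group is \emph{condensed} if its isomorphism class in the space of marked groups has no isolated points \cite{Osin}.

\begin{theorem}[{\cite[Theorem 1.5]{KMO}}]\label{th:cond}
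Some central extension
\begin{equation}\label{eq:ext}
1\longrightarrow\Z_2\longrightarrow E\longrightarrow\Z^2\wr\Z\longrightarrow1
\end{equation}
has a condensed middle term $E$.
\end{theorem}

\begin{cor}[{\cite[Corollary 1.8]{KMO}}]\label{co:ee}
Among the groups $E$ in \eqref{eq:ext} there are $2^{\aleph_0}$ pairwise non-isomorphic finitely generated groups with the same first-order theory.
\end{cor}

Here the groups and the use of the shift on subsets of $\Z$ are due to \cite{KMO}, and the use of a zero-one law is due to \cite{Osin}. In Section~\ref{se:6} we realize these groups as quotients of a matrix group of the kind going back to P.~Hall \cite{Hall}. This replaces the computations with presentations by conjugation with a diagonal matrix.

\section{Preliminaries}

\subsection{Interpretations and bi-interpretations}

An \emph{injective interpretation} of a structure $\MA$ in a structure $\MB$ is a list $\Gamma$ of formulas which, for a tuple of parameters $\bar p$, define in $\MB$ a set and operations on it forming a structure $\Gamma(\MB,\bar p)\cong\MA$. No quotient is taken. An isomorphism $\Gamma(\MB,\bar p)\to\MA$ is called a \emph{coordinate map}. The interpretation is \emph{absolute} if it has no parameters. It is \emph{regular} if $\bar p$ may be any tuple from a non-empty set definable without parameters; such tuples are called \emph{admissible}.

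Substituting the formulas of $\Gamma$ translates any formula about $\Gamma(\MB,\bar p)$ into an equivalent formula about $\MB$ and $\bar p$. The translation is the same for all $\bar p$ (see \cite[Section 5.3]{Hodges}).

\begin{definition}[see \cite{KMO,DM}]\label{de:bi}
Suppose that each of $\MA$, $\MB$ has a regular injective interpretation in the other. Composing them gives a copy of $\MA$ in $\MA$ and a copy of $\MB$ in $\MB$. The structures are \emph{regularly injectively bi-interpretable} if for each of them there is one formula which, for all admissible parameters, defines an isomorphism from the copy onto the structure.
\end{definition}

The strong form of this notion also asks that the two isomorphisms be composites of coordinate maps. Ours will be.

\subsection{Definability in $\Z$}

By the theorems of G\"odel and Lagrange, every computable relation on $\Z$ is definable in the ring $\Z$ without parameters (see \cite{Kaye}).

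\subsection{The wreath product as a module extension}

Until the end of Section~\ref{se:5}, $G=B\wr A=N\rtimes A$. Fix bases $a_1,\dots,a_m$ of $A$ and $b_1,\dots,b_n$ of $B$, and put
$$
a=a_1,\qquad b=b_1,\qquad \bar p=(a_1,\dots,a_m,b_1,\dots,b_n).
$$
The base group $N$ is the free right module with basis $b_1,\dots,b_n$ over the domain $R=\Z A=\Z[a_1^{\pm1},\dots,a_m^{\pm1}]$. We write $N$ additively in module computations and multiplicatively in group formulas. Let $\hat g$ denote the image of $g\in G$ in $A$. With $[x,y]=x^{-1}y^{-1}xy$ and left-normed commutators, we have
$$
[u,g]=u(\hat g-1)\qquad(u\in N,\ g\in G).
$$
For $1\ne t\in A$ and $k\in\Z$ put $k_t=(t^k-1)/(t-1)\in R$. We use four elementary facts.

\begin{enumerate}
\item[(F1)] A non-trivial element of $N$ commutes with no element of $G\smallsetminus N$.
\item[(F2)] For $P,Q\in R$ with $Q\neq0$, we have $NP\subseteq NQ$ if and only if $P\in QR$.
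\item[(F3)] $R/(t-1)R=\Z[A/\langle t\rangle]$. Hence $(t-1)R$ contains no non-zero integer, and it contains $d-1$, for $d\in A$, exactly when $d\in\langle t\rangle$.
\item[(F4)] $k_t\equiv k\pmod{t-1}$.
\end{enumerate}

The first two hold because $N$ is a non-zero free module over a domain. For (F4), note that $k_t$ is $1+t+\dots+t^{k-1}$ if $k\ge0$, and $-(t^{-1}+\dots+t^{k})$ if $k<0$.

\section{Mutual interpretability of $G$ and $\Z$}\label{se:3}

\subsection{Interpreting $G$ in $\Z$}

Elements of $G$ have normal forms $a_1^{k_1}\cdots a_m^{k_m}\cdot\sum_j b_jP_j$ with $P_j\in R$, and these can be listed and multiplied effectively. So there is a bijection $\nu\colon\Z\to G$ for which the functions
$$
e*e'=\nu^{-1}\bigl(\nu(e)\nu(e')\bigr),\qquad \pow(e,k)=\nu^{-1}\bigl(\nu(e)^k\bigr)
$$
are computable, and hence definable in $\Z$. Thus $\Gamma(\Z)=(\Z,*)$ is an absolute injective interpretation of $G$ in $\Z$, with coordinate map $\nu$.

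\subsection{Interpreting $\Z$ in $G$}

Since $1\ne[G,G]\le N$, fact (F1) shows that $N$ is defined by the formula $\forall y\,\forall z\ [x,[y,z]]=1$. We may therefore quantify over $N$.

\begin{lemma}\label{le:arith}
Let $c\in G\smallsetminus N$, $z\in G$ and $k,l,s\in\Z$. Then:
\begin{enumerate}
\item[1)] $z\in\langle c\rangle$ if and only if $[z,c]=1$ and $\forall u\in N\ \exists v\in N\ \ [u,z]=[v,c]$;
\item[2)] $s=kl$ if and only if $\forall u\in N\ \exists v\in N\ \ [u,c^k,c^l]=[u,c^s,c]\,[v,c,c,c]$.
\end{enumerate}
\end{lemma}

\begin{proof}
Put $t=\hat c$. The quantified condition in 1) says that $N(\hat z-1)\subseteq N(t-1)$. By (F2) and (F3) this means $\hat z\in\langle t\rangle$, that is, $z=c^iw$ with $i\in\Z$ and $w\in N$. By (F1), such an element commutes with $c$ exactly when $w$ is trivial.

The condition in 2) says that $N(t-1)^2(k_tl_t-s_t)\subseteq N(t-1)^3$. By (F2) this means $k_tl_t-s_t\in(t-1)R$. By (F4) and (F3) it is equivalent to $kl=s$.
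\end{proof}

So fixed formulas $\Delta$ define, for \emph{every} $c\in G\smallsetminus N$, a ring $\Z_c=\Delta(G,c)$ on the infinite cyclic group $\langle c\rangle$. Its addition is the group operation, and $c^k\mapsto k$ is an isomorphism $\Z_c\to\Z$.

\section{Definability of congruence subgroups in $G$}\label{se:4}

A \emph{congruence ideal} is an ideal of $R$ of the form
$$
I=(q,\ a_1-\alpha_1,\ \dots,\ a_m-\alpha_m),
$$
where $q$ is a prime and the $\alpha_i$ are integers not divisible by $q$. It is the kernel of the homomorphism $R\to\F_q$ with $a_i\mapsto\alpha_i$. We call $NI$ a \emph{congruence subgroup} of $N$.

\begin{lemma}\label{le:cosets}
There is a formula $\sigma$ such that each coset in $N$ of each congruence subgroup is defined by $\sigma(x,\bar z,\bar p)$ for a suitable tuple $\bar z$ of powers of $a$.
\end{lemma}

\begin{proof}
Let $I$ be as above. As $R/I=\F_q$, a coset of $NI$ has the form $X=\sum_jb_jr_j+NI$ with $r_j\in\Z$. Put $t=a^{q-1}$. By Fermat's little theorem, $t-1\in I$. We may therefore add $t-1$ to the generators of $I$ and then, by (F4), replace each of the integers $q,\alpha_i,r_j$ by the corresponding geometric sum. Thus $x\in N$ lies in $X$ if and only if
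$$
x=\sum_jb_j(r_j)_t+v(t-1)+w\,q_t+\sum_iv_i\bigl(a_i-(\alpha_i)_t\bigr)
$$
for some $v,w,v_1,\dots,v_m\in N$. Multiplication by $t-1$ is injective on $N$, and it turns this equality into the group equation
\begin{equation}\label{eq:main}
[x,t]=\prod_j[b_j,t^{r_j}]\cdot[v,t,t]\cdot[w,t^q]\cdot\prod_i[a_i^{-1}v_ia_i,t]\,[v_i,t^{\alpha_i}]^{-1}.
\end{equation}
Replace the powers $t,\ t^q,\ t^{\alpha_i},\ t^{r_j}$ of $a$ in \eqref{eq:main} by $m+n+2$ variables $\bar z$. The resulting equation does not depend on $I$ or $X$. Let $\sigma$ say that $x\in N$ and that this equation has a solution $v,w,v_1,\dots,v_m\in N$.
\end{proof}

\begin{lemma}\label{le:sep}
There is a formula $\tau$ such that, for any distinct $g,g'\in G$, some tuple $\bar z$ of powers of $a$ makes $\tau(g,\bar z,\bar p)$ true and $\tau(g',\bar z,\bar p)$ false.
\end{lemma}

\begin{proof}
The pairs $([a,g],[b,g])$ and $([a,g'],[b,g'])$ in $N^2$ are different. Otherwise $g'g^{-1}$ would commute with both $a$ and $b$, and would be trivial by (F1). Let $P\in R$ be a non-zero coordinate of their difference. Choose positive integers $\alpha_i$ with $P(\alpha_1,\dots,\alpha_m)\ne0$. Then choose a prime $q$ dividing neither the numerator of this rational number nor any $\alpha_i$. The corresponding congruence ideal $I$ does not contain $P$, so the two pairs remain different modulo $NI$.

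Now take for $\tau$ the formula
$$
\sigma([a,x],\bar z_1,\bar p)\wedge\sigma([b,x],\bar z_2,\bar p),
$$
and use Lemma~\ref{le:cosets} to choose $\bar z_1$ and $\bar z_2$ defining the cosets $[a,g]+NI$ and $[b,g]+NI$.
\end{proof}

\section{Regular bi-interpretability of $G$ and $\Z$}\label{se:5}

Let $e_i=\nu^{-1}(p_i)$ be the codes of the entries of $\bar p$, so that $\nu(e_1)=a$. For a tuple $\bar k=(k_1,k_2,\dots)$ of integers, write $a^{\bar k}=(a^{k_1},a^{k_2},\dots)$.

\begin{prop}\label{pr:theta}
The map $\langle a\rangle\to G$, $a^e\mapsto\nu(e)$, is defined in $G$ by a formula $\theta(y,x,\bar p)$.
\end{prop}

\begin{proof}
Consider the relation on integers
$$
T(e,\bar k)\iff G\models\tau(\nu(e),a^{\bar k},\bar p).
$$
It says that $\tau$ holds in $\Gamma(\Z)$ of the integers $e$, $\pow(e_1,k_j)$ and $e_i$. Hence it is definable in $\Z$. Translating its definition into $\Z_a$, we get a group formula $\tau^*$ such that
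$$
G\models\tau^*(a^e,a^{\bar k},a)\iff G\models\tau(\nu(e),a^{\bar k},\bar p)
$$
for all $e$ and $\bar k$. Let $\theta(y,x,\bar p)$ be the formula
$$
y\in\langle a\rangle\ \wedge\ \forall\bar z\in\langle a\rangle\ \bigl(\tau(x,\bar z,\bar p)\leftrightarrow\tau^*(y,\bar z,a)\bigr).
$$
Then $\theta(a^e,g,\bar p)$ says that no tuple of powers of $a$ separates $g$ from $\nu(e)$ by means of $\tau$. By Lemma~\ref{le:sep}, this holds exactly when $g=\nu(e)$.
\end{proof}

\begin{prop}\label{pr:orbit}
The orbit of $\bar p$ under $\Aut(G)$ is defined by a formula $\psi$ without parameters.
\end{prop}

\begin{proof}
For a tuple $\bar p'$ with first entry $c$, let $\psi(\bar p')$ state the following:
\begin{enumerate}
\item[1)] $c\notin N$, and $\theta(y,x,\bar p')$ is the graph of a bijection $f\colon\langle c\rangle\to G$;
\item[2)] $f(c^{e*e'})=f(c^e)f(c^{e'})$ for all $e,e'\in\Z$;
\item[3)] $f(c^{e_i})=p_i'$ for $i=1,\dots,m+n$.
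\end{enumerate}
These conditions are first-order, because $\langle c\rangle$ and the operation $*$ in $\Z_c$ are defined by formulas independent of $c$. By Proposition~\ref{pr:theta} they hold for $\bar p$, and so for every tuple in its orbit. Conversely, if they hold for $\bar p'$, then $\nu(e)\mapsto f(c^e)$ is an automorphism of $G$ by 1) and 2), and it takes $\bar p$ to $\bar p'$ by 3).
\end{proof}

\begin{proof}[Proof of Theorem~\ref{th:bi}]
We use the absolute interpretation $\Gamma$, and the interpretation $\Delta$ with the solutions of $\psi$ as admissible parameters ($\Delta$ uses only the first entry). Both are injective.

Let $\bar p'$ be admissible, with first entry $c$. By Proposition~\ref{pr:orbit}, $\bar p'=\varphi(\bar p)$ for some $\varphi\in\Aut(G)$. Take the coordinate maps $\varphi\nu\colon\Gamma(\Z)\to G$ and $\Z_c\to\Z$, $c^e\mapsto e$. Their composite is the isomorphism $\Gamma(\Z_c)\to G$, $c^e\mapsto\varphi\nu(e)$. Applying $\varphi$ to Proposition~\ref{pr:theta}, we see that it is defined by $\theta(y,x,\bar p')$.

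In the other direction, let $d\in\Z$ be the first entry of any solution of $\psi$ in $\Gamma(\Z)$. The ring $\Delta(\Gamma(\Z),d)$ consists of the integers $\pow(d,k)$, and $\pow(d,k)\mapsto k$ is an isomorphism from it onto $\Z$. This is the only such isomorphism, so it is the composite of the coordinate maps. It is defined by the formula $y=\pow(d,x)$, which is the same for all $d$.
\end{proof}

\begin{remark}
The same proof applies to any finitely generated non-abelian group $G$ with an abelian normal subgroup $N$ such that $A=G/N$ is free abelian and $N$ is a torsion-free $\Z A$-module. An example is a free metabelian group of finite rank at least two, with $N=[G,G]$. Take for the $a_i$ lifts of a basis of $A$, and for the $b_j$ finitely many non-zero generators of the module $N$ (see \cite{Hall}). Only three justifications change.
\begin{enumerate}
\item[1)] The map $\nu$ exists because finitely generated metabelian groups have solvable word problem \cite{BCR}.
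\item[2)] Fact (F2) holds because $NP\subseteq NQ$ makes $P/Q$ integral over the integrally closed domain $R$.
\item[3)] In Lemma~\ref{le:sep}, coordinates are taken in a free $R$-module containing $N$.
\end{enumerate}
\end{remark}

\section{Condensed central extensions}\label{se:6}

\subsection{Marked groups}

A \emph{marked group} is a pair $(L,Y)$, where $Y$ is a finite tuple generating the group $L$. Two pairs are identified if some isomorphism matches their tuples. A sequence $(L_r,Y_r)$, with tuples of the same length as $Y$, converges to $(L,Y)$ if for every word $w$ the equalities $w(Y_r)=1$ and $w(Y)=1$ are equivalent for all large $r$. Thus $L$ is condensed if each marking of $L$ is a limit of other markings of groups isomorphic to $L$.

\subsection{The construction}

Let $\Lambda=\Z[x^{\pm1}]$, and let $H$ be the group of all matrices
$$
\begin{pmatrix}1&f&h\\0&x^k&g\\0&0&1\end{pmatrix},\qquad f,g,h\in\Lambda,\quad k\in\Z.
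$$
Write $e_{ij}(f)$ for the elementary matrices, and put $t=\operatorname{diag}(1,x,1)$. Then
$$
t^{-1}e_{12}(f)t=e_{12}(xf),\quad t^{-1}e_{23}(g)t=e_{23}(x^{-1}g),\quad [e_{12}(f),e_{23}(g)]=e_{13}(fg).
$$
It follows that $H$ is generated by $t$, $e_{12}(1)$ and $e_{23}(1)$. The subgroup $C=e_{13}(\Lambda)$ is central, and $H/C=(\Lambda\oplus\Lambda)\rtimes\langle t\rangle$. Each summand $\Lambda$ is a free $\Z\langle t\rangle$-module of rank one, so $H/C\cong\Z^2\wr\Z$.

For $S\subseteq\Z$ put
$$
K_S=\Bigl\{e_{13}\Bigl(\sum_ih_ix^i\Bigr)\ \Big|\ \sum_{i\in S}h_i\text{ is even}\Bigr\},\qquad E_S=H/K_S.
$$
If $S\neq\emptyset$, then $K_S$ has index two in $C$, so $E_S$ is a central extension of the form \eqref{eq:ext}.

\begin{lemma}\label{le:K}
\begin{enumerate}
\item[(a)] The subgroup $K_S$ determines $S$.
\item[(b)] For a fixed $w\in H$, whether $w\in K_S$ depends only on the intersection of $S$ with a fixed finite set.
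\item[(c)] $E_S\cong E_{S+1}$.
\end{enumerate}
\end{lemma}

\begin{proof}
We have $e_{13}(x^i)\in K_S$ exactly when $i\notin S$, which gives (a). Part (b) is immediate from the definition. Conjugation by $\operatorname{diag}(x,1,1)$ multiplies the entries $f$ and $h$ by $x$. It is therefore an automorphism of $H$ taking $K_S$ to $K_{S+1}$, which gives (c).
\end{proof}

\begin{proof}[Proof of Theorem~\ref{th:cond}]
Choose $S$ whose characteristic sequence contains every finite binary word. Then for each $r\geq1$ some translate $S_r$ of $S$ agrees with $S$ on $[-r,r]$ and differs from it at $r+1$. By (c), $E_{S_r}\cong E_S$.

Take any marking of $E_S$ and lift it to a tuple $Y$ in $H$. Write each of the three generators of $H$ as a word in $Y$ times an element of $K_S$. By (b), for large $r$ these three elements lie in $K_{S_r}$ as well. For such $r$ the tuple $Y$ generates $E_{S_r}$, and the generators of $H$ are given by the same words in $Y$ in $E_{S_r}$ and in $E_S$. By (b) again, $(E_{S_r},Y)$ converges to $(E_S,Y)$.

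No such term equals the limit. Indeed, an isomorphism matching the tuples $Y$ would match the images of the generators of $H$. This would give $K_{S_r}=K_S$, contrary to (a). Hence $E_S$ is condensed.
\end{proof}

\subsection{Elementarily equivalent extensions}

\begin{proof}[Proof of Corollary~\ref{co:ee}]
For a formula $\phi$ and a tuple $\bar w$ in $H$, the set of those $S\in2^{\Z}$ for which $\phi(\bar w)$ holds in $E_S$ is Borel. For atomic $\phi$ this follows from (b), and quantifiers give unions and intersections over the countable set $H$.

If $\phi$ is a sentence, this set is shift-invariant by (c). The Bernoulli shift is ergodic, so the set has measure $0$ or $1$ for the fair coin measure. There are only countably many sentences. Hence the groups $E_S$ have the same theory for all $S$ in a Borel set of measure $1$, from which we may remove $S=\emptyset$. This Borel set is uncountable, so it has cardinality $2^{\aleph_0}$.

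Finally, the finitely generated group $H$ has only countably many homomorphisms to a given countable group. By (a), each isomorphism type therefore occurs for only countably many $S$.
\end{proof}

\end{document}
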